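\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\large\textbf{CIRCULAR FLOWS ON SIGNED EULERIAN GRAPHS\\
AND ON SIGNED GRAPHS WITHOUT SMALL ODD CUTS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the circular flow number of every signed eulerian graph.
If the number of negative edges is odd, it equals $2\omega/(\omega-1)$,
where $\omega$ is the largest number of edge-disjoint unbalanced closed
trails through one vertex. We then relax the eulerian hypothesis: a signed
graph whose odd cuts have at least $2t+1$ edges has a circular
$2t/(t-1)$-flow unless an explicit parity obstruction occurs. The bound
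$2t+1$ is best possible for every odd $t\ge7$. We also characterise the
signed eulerian graphs having an integer flow with absolute values in a
given interval, and lower the edge-connectivity known to guarantee a modulo
$k$-orientation of an essentially $k$-unbalanced signed graph from $6k-10$
to $2k+2$.

\vskip8pt\noindent{\bf Keywords:} eulerian graph; signed graph; circular
flow; odd-edge-connectivity; modulo orientation
\end{abstract}

\section{Introduction}

A \textit{circular $r$-flow} on a signed graph $G$ is a real flow whose
absolute values lie in $[1,r-1]$. The least such $r$ is the
\textit{circular flow number} $\Phi_c(G)$, and the least integer $r$ for
which the flow can be chosen integral is the \textit{flow number}
$\Phi(G)$. Bouchet \cite{Bouchet} conjectured that $\Phi(G)\le6$ whenever
$G$ has a nowhere-zero flow. The best general bound at present is $8$
\cite{eight}.

Exact values are known for few classes of signed graphs. M\'a\v cajov\'a
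and \v Skoviera \cite{MS} found them for the flow number of eulerian
graphs. If a signed eulerian graph has a nowhere-zero flow, then its flow
number is $2$ when the number of negative edges is even, $3$ when the graph
decomposes into three unbalanced closed trails with a common vertex, and
$4$ in the remaining cases. Their proof rests on a decomposition theorem
for $6$-regular graphs \cite{MS2}, which McCarty \cite{McCarty} extended
to all even valencies. These results do not determine the circular flow
number.

A second line of research concerns highly connected graphs. Lov\'asz et
al.\ \cite{LTWZ} proved that $6p$-edge-connected unsigned graphs have
circular $(2+1/p)$-flows, and Jafari \cite{Jafari} recently lowered $6p$
to $4p+2$. For signed graphs, Raspaud and Zhu \cite{RZ} obtained
$4$-flows from $4$-edge-connectivity and Wu et al.\ \cite{WYZZ} obtained
$3$-flows from $8$-edge-connectivity, provided that some nowhere-zero flow
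exists. For odd $k$, call a signed graph \textit{essentially
$k$-unbalanced} if no equivalent signature has an odd number of negative
edges smaller than $k$. This is necessary for a \textit{modulo
$k$-orientation}, one in which the outdegree and the indegree of each vertex
agree modulo $k$. Zhu \cite{Zhu} showed that it is sufficient in
$(6k-7)$-edge-connected graphs, and Lu, Miao, Tian, and Zhang \cite{LMTZ}
improved the bound to $6k-10$.

We strengthen the results of both kinds by means of one parameter. An
\textit{odd partition} of a signed graph consists of an equivalent
signature with an odd number of negative edges and a partition of the
vertex set into sets $X_1,\dots,X_m$ whose cuts $\delta(X_i)$ all have even
size. Its \textit{width} is the maximum over $i$ of
\[
\tfrac12|\delta(X_i)|+(\text{number of negative edges with both ends in }X_i).
\]
Let $\omega(G)$ be the least width of an odd partition of $G$. A connected
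graph has no odd partition only if it is eulerian with an even number of
negative edges; in that case $\Phi_c(G)=2$, and we put $\omega(G)=\infty$.

\begin{maintheorem}
Let $G$ be a connected signed graph and let $\omega=\omega(G)$.
\begin{itemize}
\item[{\rm (a)}] Let $t\ge2$ be an integer, and assume that every odd cut
of $G$ has at least $2t+1$ edges. Then $\Phi_c(G)\le 2t/(t-1)$ if and only
if $\omega\ge t$. In particular, $\Phi_c(G)=2\omega/(\omega-1)$ whenever
$2\le\omega<\infty$ and every odd cut has more than $2\omega$ edges.

\item[{\rm (b)}] Let $G$ be eulerian with an odd number of negative edges.
Then $\omega$ is the largest number of edge-disjoint unbalanced closed
trails with a common vertex. If $\omega=1$, then $G$ has no nowhere-zero
flow; otherwise $\Phi_c(G)=2\omega/(\omega-1)$.

\item[{\rm (c)}] Let $G$ be as in {\rm (b)} and let $1\le a<b$ be integers.
Then $G$ has an integer flow with absolute values in $[a,b]$ if and only if
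the graph obtained by taking each edge $b-a$ times decomposes into $a+b$
unbalanced closed trails with a common vertex. For even $b-a$ this is
equivalent to $(b-a)\omega\ge a+b$.

\item[{\rm (d)}] If $k\ge3$ is odd and $G$ is $(2k+2)$-edge-connected and
essentially $k$-unbalanced, then $G$ has a modulo $k$-orientation and an
integer flow with absolute values $(k\pm1)/2$.
\end{itemize}
\end{maintheorem}

The $3$-flow and $4$-flow theorems of \cite{MS} are the cases
$(a,b)=(1,2)$ and $(a,b)=(1,3)$ of part (c). Eulerian graphs have no odd
cuts, so they satisfy the hypothesis of (a) for every $t$. For odd $t\ge7$
this hypothesis cannot be weakened, even for unsigned graphs. The
connectivity in (d) exceeds the optimum by at most $2$ when $k\ge11$; we
have not closed this gap. Nothing is proved here about Bouchet's conjecture
for graphs with cuts of size $1$ or $3$.

Several ingredients have earlier sources. The lower bound on $\Phi_c$
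extends the counting argument of \cite{Zhu}; in a dual form such arguments,
and the values $2t/(t-1)$, occur for even-faced embedded graphs
\cite{DGMVZ}. Part (c) combines the reduction of \cite{MS} with McCarty's
theorem. For unsigned graphs the threshold in (a) is the one found by
Jafari \cite{Jafari}. His result prompted Lemma~\ref{lem:cover}, for which
we claim no originality. The main additional work lies in controlling
parity in the presence of small even cuts, and in passing from modular
flows to real flows.

Section~2 fixes the notation and Section~3 proves the lower bound. Section~4
deals with eulerian graphs and is independent of what follows it.
Sections~5 and~6 establish part (a). The last section contains part (d) and
the discussion of sharpness.

\medskip

Graphs are finite, with loops and parallel edges allowed. Eulerian graphs
are connected. A cut is \textit{odd} if it has an odd number of edges. A
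closed trail is \textit{unbalanced} if it has an odd number of negative
edges, and a graph is \textit{balanced} if it has no such trail.

\section{Signed graphs and their flows}

Let $G=(V,E)$ be a signed graph with a fixed bidirection, and let
$\chi_X\in\mathbb R^V$ be the indicator vector of $X\subseteq V$. We
represent a half-edge at $v$ by $\chi_v$ if it is directed out of $v$, and
by $-\chi_v$ otherwise. If the halves of an edge $e=uv$ are represented by
$\alpha_e$ and $\alpha'_e$, we put $a_e=\alpha_e+\alpha'_e$. Thus
$a_e=\pm(\chi_u-\chi_v)$ for a positive edge and $a_e=\pm(\chi_u+\chi_v)$
for a negative one. The \textit{boundary} of $f\in\mathbb R^E$ is
$\partial f=\sum_e f_ea_e$, and $f$ is a \textit{flow} if $\partial f=0$.
\textit{Switching} at $v$ negates the $v$-th coordinate of all these
vectors. It does not affect flows, and the signatures obtained by
switchings are called \textit{equivalent}.

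We identify orientations with vectors $s\in\{\pm1\}^E$, the value $-1$
meaning that the edge is reversed. Sending the value $1$ along an
unbalanced closed trail based at $z$ gives a vector $w\in\{0,\pm1\}^E$,
supported on the trail, with $\partial w=2\chi_z$.

Multiplying a circular $r$-flow by $2/r$ shows that such a flow exists if
and only if
\begin{equation}\label{eq:sy}
\partial s=\partial y\quad\text{for some } s\in\{\pm1\}^E
\text{ and } y\in[-\eps,\eps]^E,\qquad\text{where }\eps=1-2/r.
\end{equation}
The rescaled flow is $s-y$. The value $r=2t/(t-1)$ corresponds to
$\eps=1/t$.

A \textit{signing} is a nonzero vector $x\in\{0,\pm1\}^V$. Its support is
always denoted by the corresponding capital letter. Put
\[
d(x)=\sum_{e\in E}|x\cdot a_e|.
\]
If we switch so that $x$ becomes $\chi_X$, then $d(x)$ equals
$|\delta(X)|$ plus twice the number of negative edges inside $X$. Every
orientation $s$ satisfies
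\begin{equation}\label{eq:par}
x\cdot\partial s\equiv|\delta(X)|\pmod2,\qquad\text{and}\qquad
x\cdot\partial s\equiv d(x)\pmod4\ \text{ if }X=V.
\end{equation}
In this notation an odd partition is a family of signings $x_1,\dots,x_m$
whose supports partition $V$, with all $|\delta(X_i)|$ even and
$d(x_1+\dots+x_m)\equiv2\pmod4$. Its width is $\max_i d(x_i)/2$.

Finally, for $F\subseteq E$ the vectors $a_e$, $e\in F$, have rank $|V|-m$,
where $m$ is the number of balanced components of $(V,F)$ \cite{Zas}.

\section{Odd partitions}

We first show that an odd partition obstructs flows.

\begin{proposition}\label{prop:lower}
If \eqref{eq:sy} holds and $\omega(G)<\infty$, then $\eps\ge1/\omega(G)$.
Hence $G$ has no nowhere-zero flow if $\omega(G)=1$, and otherwise
$\Phi_c(G)\ge2\omega(G)/(\omega(G)-1)$.
\end{proposition}

\begin{proof}
Take an odd partition $x_1,\dots,x_m$ of width $\omega(G)$. By
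\eqref{eq:par}, the numbers $x_i\cdot\partial s$ are even and their sum is
$2$ modulo $4$. So one of them is nonzero, and for this $i$ we have
$2\le|x_i\cdot\partial y|\le\eps\, d(x_i)\le2\eps\,\omega(G)$.
\end{proof}

The next lemma will be our source of partitions.

\begin{lemma}\label{lem:part}
If every vertex lies in the support of a signing $x$ with $d(x)<\kappa$,
then $V$ can be partitioned into supports of such signings.
\end{lemma}

\begin{proof}
Cover $V$ by supports of such signings so that the sum of their sizes is
minimum. Then no support contains another. Suppose that the supports of $x$
and $x'$ meet. Let $\bar x$ and $\bar x'$ be the restrictions of $x$ to
$X\setminus X'$ and of $x'$ to $X'\setminus X$. We claim that
\[
d(\bar x)+d(\bar x')\le d(x)+d(x').
\]
An edge inside $X\setminus X'$ or inside $X'\setminus X$ contributes equally
to both sides. An edge between these two sets contributes $2$ to both sides.
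An edge with just one end in their union contributes $1$ on the left and at
least $1$ on the right. No other edge contributes on the left, so the claim
holds. Consequently $x$ can be replaced with $\bar x$, or $x'$ with
$\bar x'$, contrary to minimality.
\end{proof}

\section{Signed eulerian graphs}

In this section $G$ is a signed eulerian graph with an odd number of
negative edges. We use two known results. The first was derived by
Churchley \cite[Lemma~3.5]{Churchley} from a theorem of Chudnovsky et al.\
\cite{CGGGLS}; see also \cite[Section~2]{McCarty}.

\begin{theorem}\label{thm:pack}
The largest number $\nu(z)$ of edge-disjoint unbalanced closed trails of $G$
through a vertex $z$ equals the minimum of $d(x)/2$ over all signings $x$
with $x_z\ne0$.
\end{theorem}

\begin{theorem}[McCarty \cite{McCarty}]\label{thm:mcc}
Every connected $2n$-regular graph of odd order decomposes into $n$ closed
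trails of odd length with a common vertex.
\end{theorem}

\begin{proof}[Proof of Main Theorem {\rm(b)}]
All cuts of $G$ are even, so switching preserves the parity of the number
of negative edges. Therefore every family of signings whose supports
partition $V$ is an odd partition. Let $\nu=\max_z\nu(z)$. By
Theorem~\ref{thm:pack}, the part containing $z$ shows that
$\omega\ge\nu(z)$ for each $z$. Lemma~\ref{lem:part} with $\kappa=2\nu+1$
gives $\omega\le\nu$. Hence $\omega=\nu$.

Take $\omega$ edge-disjoint unbalanced closed trails through a vertex $z$.
They give vectors $w_1,\dots,w_\omega\in\{0,\pm1\}^E$ with disjoint supports
and $\partial w_j=2\chi_z$. An eulerian trail based at $z$ gives an
orientation $s$ with $\partial s=2\chi_z$. Then
$y=(w_1+\dots+w_\omega)/\omega$ satisfies \eqref{eq:sy} with
$\eps=1/\omega$, and Proposition~\ref{prop:lower} completes the proof.
\end{proof}

Every value $2t/(t-1)$ with $t\ge2$ occurs. For odd $t$ take a vertex with
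$t$ negative loops. For even $t$ replace one of the $t$ loops with an
unbalanced digon that carries a negative loop at its other vertex.

\begin{proof}[Proof of Main Theorem {\rm(c)}]
Put $n=a+b$ and $q=b-a$, and let $qG$ be the graph with each edge taken $q$
times. Summing over parallel copies, we see that the orientations of $qG$
yield precisely the vectors $u\in\mathbb Z^E$ with $|u_e|\le q$ and
$u_e\equiv q\pmod2$.

A decomposition of $qG$ into $n$ unbalanced closed trails through $z$ gives
such a vector with $\partial u=2n\chi_z$. If $s$ is an orientation of $G$
with $\partial s=2\chi_z$, then $(ns-u)/2$ is the required flow.

Conversely, let $f$ be such a flow and let $s$ be its sign vector. Then
$u=ns-2f$ comes from an orientation of $qG$ with boundary $n\partial s$. By
\eqref{eq:par}, this boundary is $2n\gamma$ for an integer vector $\gamma$
with an odd sum. It therefore suffices to prove the following.

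\medskip\noindent
Claim. \textit{A connected signed graph $H$ having an orientation with
boundary $2n\gamma$, where $\gamma$ is integral with an odd sum, decomposes
into $n$ unbalanced closed trails with a common vertex.}

\medskip\noindent
Proof of Claim. We use induction on $|E(H)|-|V(H)|$. All valencies are even.
If a vertex $v$ of valency greater than $2$ has half-edges of both
directions, move one of each direction to a new vertex. Failing this, if a
vertex $v$ has valency greater than $2n$, move $2n$ of its half-edges to a
new vertex. In both cases the boundary remains divisible by $2n$.

If the new graph is connected, we apply induction. Otherwise it has two
eulerian components, and in each of them the number of negative edges is
congruent to $n\sum\gamma_v$ modulo $2$. We apply induction to the component
where $\sum\gamma_v$ is odd. The other component has an even number of
negative edges, and we insert it into a trail passing through $v$.

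If no move is possible, suppress the $2$-valent vertices and switch so that
all half-edges point outwards. The result is an all-negative $2n$-regular
graph of odd order, to which Theorem~\ref{thm:mcc} applies. This proves the
claim.

\medskip
Finally, let $q$ be even. Proposition~\ref{prop:lower} shows that
$q\omega\ge n$ is necessary. If it holds, choose integers
$0\le c_j\le q/2$ with $c_1+\dots+c_\omega=n/2$. With $s$ and $w_j$ as in
the proof of (b), the required flow is $(n/2)s-\sum_jc_jw_j$.
\end{proof}

\section{Flows with boundary of prescribed parity}

To satisfy \eqref{eq:sy} in general, we first look for a small $y$ such that
$\partial y$ obeys the congruences \eqref{eq:par}. The orientation $s$ will
be found in the next section. The weights in the following proof are those
of the Barthe--Forster scaling \cite{Barthe,Forster}.

\begin{lemma}\label{lem:cover}
Let $a_e$, $e\in E$, be integer vectors with rank function $r$, and let
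$\Lambda$ be the lattice they generate. Let $c_e\ge0$ satisfy
$\sum_{e\notin F}c_e\ge r(E)-r(F)$ for all $F\subseteq E$. Then for every
$b$ in the span of $\Lambda$ there are reals $y_e$ with $|y_e|\le c_e$ and
$\sum_ey_ea_e\in b+2\Lambda$.
\end{lemma}

\begin{proof}
By Edmonds' theorem on matroid polytopes \cite{Edmonds}, the hypothesis
means that some convex combination $\ell$ of the indicator vectors $\chi_B$
of bases satisfies $\ell\le c$. We find $y$ with $|y_e|\le\ell_e$. By
compactness we may assume that every basis has a positive coefficient in
$\ell$.

Work in coordinates on the span, and for $\theta\in\mathbb R^E$ put
$L=\sum_e\exp(\theta_e)\,a_ea_e^{\top}$. By the Cauchy--Binet formula,
\[
\log\det L-\theta\cdot\ell
=\log\sum_B\det(B)^2\exp\bigl(\theta\cdot(\chi_B-\ell)\bigr).
\]
This function depends only on the projection of $\theta$ to the span of the
vectors $\chi_B-\ell$. By the assumption on $\ell$, it tends to infinity on
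that span, so it has a minimum. Differentiating at the minimum we get
$\exp(\theta_e)\,a_e^{\top}L^{-1}a_e=\ell_e$ for all $e$.

Choose $\beta\in b+2\Lambda$ minimising $\beta^{\top}L^{-1}\beta$, and put
$y_e=\exp(\theta_e)\,a_e^{\top}L^{-1}\beta$. Then $\sum_ey_ea_e=\beta$.
Comparing $\beta$ with $\beta\pm2a_e$ gives
$|a_e^{\top}L^{-1}\beta|\le a_e^{\top}L^{-1}a_e$, that is,
$|y_e|\le\ell_e$.
\end{proof}

A \textit{network} $N$ is a signed graph with rational capacities
$c_e\ge0$ in which each vertex $v$ also carries a dangling half-edge of
rational capacity $h_v\ge0$. We write $h(X)=\sum_{v\in X}h_v$ and
$|h|=h(V)$. A \textit{supply} is a vector $p\in\mathbb R^V$ with
$|p_v|\le h_v$. Put
\[
d_N(x)=\sum_ec_e|x\cdot a_e|\qquad\text{and}\qquad D(x)=d_N(x)+h(X).
\]

The \textit{double cover} $\tilde N$ is an unsigned graph with capacities
whose vertices are the vectors $\pm\chi_v$ and $0$. An edge with
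$a_e=\alpha-\alpha'$ gives rise to two edges of capacity $c_e$, one joining
$\alpha$ to $\alpha'$ and one joining $-\alpha$ to $-\alpha'$. The dangling
half-edge at $v$ gives edges of capacity $h_v$ from $\chi_v$ and from
$-\chi_v$ to $0$.

Let $Y$ be a set of nonzero vertices of $\tilde N$ and let $x_Y$ be their
sum. Since $x_Y\cdot\alpha=\chi_Y(\alpha)-\chi_Y(-\alpha)$, the triangle
inequality shows that
\begin{equation}\label{eq:cover}
\text{the cut at $Y$ has capacity at least }D(x_Y),
\end{equation}
with equality if $Y$ contains no two opposite vectors.

Let $T\subseteq V$ have even size. Call a residue $j\in\{0,2\}$
\textit{attainable} if for every supply $p$ there is $y$ with
$|y_e|\le c_e$ such that $\beta=\partial y+p$ is integral, is odd exactly on
$T$, and has sum congruent to $j$ modulo $4$. Switching at most interchanges
the two residues.

\begin{proposition}\label{prop:net}
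Put $\mu=2+|h|/2$ and assume that
\begin{itemize}
\item[{\rm (i)}] a cut of $\tilde N$ has capacity at least $\mu$ if each
side contains an odd number of the vertices $\pm\chi_v$ with $v\in T$;
\item[{\rm (ii)}] every cut of $\tilde N$ has capacity at least $2|h|$.
\end{itemize}
Then some residue is attainable. Both are attainable if $h=0$ and there is
a vertex $z$ such that $d_N(x)\ge2$ for all signings with $x_z\ne0$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. If $V=\{v\}$, then $T=\emptyset$ and (ii) gives
$d_N(\chi_v)\ge h_v$, so the loops can produce $\beta=0$ for every supply.
Under the additional assumption they can also produce $\beta=2$.

Let $|V|\ge2$. Call a signing $x$ \textit{small} if $X\ne V$ and
$D(x)<\mu$, or if $X=V$ and $d_N(x)<2$. For a small signing, $|X\cap T|$ is
even, and $z\notin X$ under the additional assumption. If small signings
exist, let $x$ be one with minimal support.

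\medskip
\textbf{Case 1.} \textit{There is no small signing.} Let $F\subseteq E$, and
let $X_1,\dots,X_m$ be the vertex sets of the balanced components of
$(V,F)$. Choose signings $x_i$ with support $X_i$ that are orthogonal to
$a_e$ for all $e\in F$. If $c_0$ is the capacity of
$\delta(X_1\cup\dots\cup X_m)$, then
\[
2\sum_{e\notin F}c_e\ge d_N(x_1)+\dots+d_N(x_m)+c_0 .
\]
We show that the right-hand side is at least $2m$. For $m\ge2$ it is at
least $m\mu-|h|\ge2m$. For $m=1$ and $X_1=V$ it is at least $2$, because
$x_1$ is not small. For $m=1$ and $X_1\ne V$, apply (ii) to the set of all
$\pm\chi_v$ with $v\notin X_1$. This gives $c_0\ge h(X_1)$, so the
right-hand side is at least $D(x_1)\ge2$.

Thus $\sum_{e\notin F}c_e\ge|V|-r(F)$ for all $F$. In particular
$r(E)=|V|$, and Lemma~\ref{lem:cover} applies to every $b\in\mathbb R^V$.
Vectors in $2\Lambda$ have even entries and sum divisible by $4$. Taking
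$b=\gamma-p$ for an integer vector $\gamma$ with the desired parities and
sum, we see that both residues are attainable.

\medskip
\textbf{Case 2.} \textit{$|X|\ge2$.} Switch so that $x=\chi_X$, and let
$E_X$ be the set of positive edges inside $X$. If $A_1,\dots,A_m$ is a
partition of $X$ with $m\ge2$, then the edges of $E_X$ between different
parts have total capacity
\[
\tfrac12\Bigl(\sum_iD(\chi_{A_i})-D(\chi_X)\Bigr)
\ge\tfrac12\bigl(m\mu-2-|h|\bigr)\ge m-1 .
\]
Hence Lemma~\ref{lem:cover} applies to $E_X$, whose span consists of all
vectors on $X$ with zero sum.

Delete $E_X$ and identify $X$ to one vertex, adding up the capacities of the
dangling half-edges. With $T\setminus X$ in place of $T$, the new network
inherits all the hypotheses. Given a supply $p$, add up its values on $X$
and take a solution for the new network. Let $b$ be the restriction to $X$
of the resulting vector $\partial y+p$ in $N$. Its sum is even, so there is
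an integer vector $\gamma$ on $X$ with the same sum that is odd exactly on
$T\cap X$. By Lemma~\ref{lem:cover}, the edges of $E_X$ can add the boundary
$\gamma-b$, up to a vector with even entries and zero sum. Thus every
residue attainable in the new network is attainable in $N$.

\medskip
\textbf{Case 3.} \textit{$X=\{v\}$.} Here $v\notin T$ and $v\ne z$. Lov\'asz
\cite{Lovasz} proved that in a graph with even valencies the edges at any
vertex can be split off in pairs without changing the local
edge-connectivity between any two other vertices. Scale the capacities of
$\tilde N$ to even integers, apply this theorem to $\chi_v$ and then to
$-\chi_v$, and scale back. The edges of the resulting graph $M$ represent
edge-disjoint trails of the scaled graph $\tilde N$.

The graph $M$ satisfies (ii). As the vertex $0$ has total capacity $2|h|$,
no loop has been created at $0$. By \eqref{eq:cover}, the additional
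assumption says that the connectivity between $\chi_z$ and $-\chi_z$ is at
least $2$, and this is preserved as well.

To verify (i), call two vertices of $\tilde N$ \textit{related} if their
local connectivity is at least $\mu$. The classes of this equivalence
relation are the components left after deleting the edges of weight less
than $\mu$ from a Gomory--Hu tree \cite{GH}. Each deleted edge corresponds
to a cut of capacity less than $\mu$. Hence, by (i), each class contains an
even number of vertices $\pm\chi_u$ with $u\in T$. A cut of $M$ of capacity
less than $\mu$ separates no related vertices, so $M$ satisfies (i).

Now define a network $N'$ on $V\setminus\{v\}$. An edge of $M$ from $\alpha$
to $\alpha'$ becomes an edge with vector $\alpha-\alpha'$ and half the
capacity, or a part of a dangling half-edge if $\alpha'=0$. The double cover
of $N'$ is the average of $M$ and its image under $\alpha\mapsto-\alpha$.
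So $N'$ satisfies all the hypotheses, with the same $|h|$.

The edges and dangling half-edges of $N'$ represent walks in $N$. Together
these walks load each edge of $N$ at most to its capacity, and each dangling
half-edge exactly to its capacity. Given a supply for $N$, distribute the
value on each dangling half-edge proportionally among the walks using it.
This defines a supply for $N'$. Routing a solution for $N'$ along the walks,
we obtain a solution for $N$ with $\beta_v=0$ and the other coordinates
unchanged. This completes the induction.
\end{proof}

\section{Circular flows}

We begin with a condition under which a vector is the boundary of an
orientation. Let $E^-$ denote the set of negative edges. Given
$y\in[-1,1]^E$ and $\emptyset\ne C\subsetneq V$, put
\[
\pi(C)=\max\Bigl\{0,\ 2-\sum_{e\in\delta(C)}(1-|y_e|)\Bigr\}.
\]

\begin{lemma}\label{lem:lift}
Let $G$ be connected, let $y\in[-1,1]^E$, and let $\beta\in\mathbb Z^V$
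satisfy $\beta_v\equiv\deg(v)\pmod2$ for all $v$ and
$\sum_v\beta_v\equiv2|E^-|\pmod4$. Suppose that
\[
|x\cdot(\beta-\partial y)|+\pi(C_1)+\dots+\pi(C_m)<4
\]
whenever $x\in\{0,\pm1\}^V$ and $C_1,\dots,C_m$, $m\ge0$, are disjoint
nonempty proper subsets of $V$ on which $x$ vanishes. Then
$\beta=\partial s$ for some orientation $s$.
\end{lemma}

\begin{proof}
We may assume that all negative edges have $a_e=\chi_u+\chi_v$. Replace each
edge with $a_e=\chi_u-\chi_v$ by a path $uwv$, where $w$ is new, with
vectors $\chi_u+\chi_w$ and $\chi_w+\chi_v$ and values $y_e$ and $-y_e$. Put
$\beta_w=0$. In the resulting graph $H$ let $g=(\beta+\deg)/2$; the sum of
$g$ is even. It suffices to find a $g$-factor of $H$ and to put $s=1$ on the
factor and $s=-1$ elsewhere.

By Tutte's theorem \cite{Tutte}, the factor exists if for all disjoint
vertex sets $S$ and $S'$ the number
\[
\eta=g(S)-g(S')+\sum_{v\in S'}\deg_{H-S}(v)-q
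\]
is nonnegative. Here $q$ counts the components $C$ of $H-S-S'$ for which
$g(C)$ plus the number of edges between $C$ and $S'$ is odd. Moreover,
$\eta$ has the parity of the sum of $g$, so it is even. If
$S=S'=\emptyset$, then $\eta=0$. Otherwise, with $x=\chi_{S'}-\chi_S$,
\[
2\eta=\sum_{e\in E(H)}\bigl(|x\cdot a_e|-y_e\,x\cdot a_e\bigr)
-x\cdot(\beta-\partial y)-2q .
\]
All terms of the sum are nonnegative, and $\beta-\partial y$ vanishes at the
new vertices.

Let $C$ be a component counted by $q$. If $C$ contains some but not all
vertices of $G$, then the edges leaving $C$ contribute at least
$2-\pi(C\cap V)$ to the sum. If $C$ is a single new vertex, then $x$ takes
the same value at the other ends of its two edges. If $C$ contains $V$, then
both edges at some new vertex of $S\cup S'$ lead to $C$. In the last two
cases we have two edges leaving $C$ with equal $x\cdot a_e$ and opposite
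$y_e$, and they contribute exactly $2$. The hypothesis now gives
$2\eta>-4$, and hence $\eta\ge0$.
\end{proof}

Fix an integer $t\ge2$ and put $\eps=1/t$. If $|y_e|\le\eps$ for all $e$,
then $\pi$ vanishes on cuts with at least four edges. Cuts with two edges
must be removed first, and for this purpose we allow some edges to be
declared \textit{elastic}.

A \textit{valuation} consists of an orientation $s$ and numbers
$y_e,y'_e\in[-\eps,\eps]$ such that $y_e=y'_e$ unless $e$ is elastic. Its
\textit{boundary} is
\[
\sum_e\bigl((s_e-y_e)\alpha_e+(s_e-y'_e)\alpha'_e\bigr).
\]
Let $d^*(x)$ arise from $d(x)$ by replacing the term of each elastic edge
with $|x\cdot\alpha_e|+|x\cdot\alpha'_e|$. Call $z$ a \textit{root} if
$d^*(x)\ge2t$ for all signings with $x_z\ne0$.

In a network, to \textit{relax} an elastic edge of capacity $\eps$ by
$\varphi\in[0,1]$ means to lower its capacity to $\eps(1-\varphi)$ and to
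add a negative loop of capacity $\eps\varphi/2$ at each of its ends. This
does not decrease $d_N$. Values within the capacities on the edge and on the
two loops combine into numbers $y_e,y_e'\in[-\eps,\eps]$ with the same
boundary.

\begin{proposition}\label{prop:val}
Let $G$ be a connected signed graph, possibly with elastic edges, whose odd
cuts have at least $2t+1$ edges, and let $z$ be a vertex. Then $G$ has a
valuation with boundary $0$ or $2\chi_z$. If $z$ is a root, then $G$ has a
valuation with boundary $0$.
\end{proposition}

\begin{proof}
We use induction on $|V|$. Observe that there are no cuts of size $1$ or
$3$, and that a cut $\delta(X)$ is odd precisely when $X$ contains an odd
number of vertices of odd valency.

\medskip
\textbf{Case 1.} \textit{Every cut has at least four edges.} Give all edges
capacity $\eps$, put $h=0$, and let $T$ be the set of vertices of odd
valency. By \eqref{eq:cover}, Proposition~\ref{prop:net} applies, and it
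yields a vector $\beta=\partial y$. One of $\beta$ and $\beta+2\chi_z$
satisfies the congruences of Lemma~\ref{lem:lift}, and hence equals
$\partial s$ for some $s$. This proves the first statement.

Now let $z$ be a root. Relax each elastic edge $e$ by a rational number
$\varphi_e$, so that the resulting network $N$ has $d_N(x)\ge2$ whenever
$x_z\ne0$ and, subject to this, $\sum_e\varphi_e$ is minimum. This linear
program is feasible, since we may take all $\varphi_e=1$.

\medskip\noindent
Claim 1. \textit{$2\eps\sum_e\varphi_e\le2$.}

\medskip\noindent
Proof of Claim 1. Call a signing \textit{tight} if $x_z=1$ and $d_N(x)=2$.
If $\varphi_e>0$, then by minimality the support of some tight signing
contains both ends of $e$. For tight $x$ and $x'$ put
$x^+=\operatorname{sgn}(x+x')$ and $x^-=x+x'-x^+$. Both vectors arise from
$x+x'$ by applying an odd nondecreasing function to each coordinate.
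Therefore $x^+\cdot a_e$ and $x^-\cdot a_e$ never have opposite signs, and
\[
4\le d_N(x^+)+d_N(x^-)=d_N(x+x')\le d_N(x)+d_N(x')=4 .
\]
So $x^+$ is tight, and $x$ and $x'$ do not cancel at any vertex carrying a
negative loop of positive capacity. Repeating this, we obtain one tight
signing whose support contains the ends of all edges with $\varphi_e>0$. The
added loops contribute $2\eps\sum_e\varphi_e$ to its value $2$. Claim~1 is
proved.

\medskip
By Proposition~\ref{prop:net}, both residues are attainable in $N$. Choose a
solution whose boundary $\beta$ has sum $2|E^-|$ modulo $4$, and let $y$ be
its restriction to the edges of $G$. The difference $\beta-\partial y$ comes
from the added loops, so by Claim~1 its $\ell_1$-norm is at most $2$.
Lemma~\ref{lem:lift} gives an orientation $s$ with $\partial s=\beta$, and
thus a valuation with boundary $0$.

\medskip
\textbf{Case 2.} \textit{There is a cut with two edges.} Choose a minimal
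set $K\subseteq V\setminus\{z\}$ with $|\delta(K)|=2$. Let
$\delta(K)=\{e_1,e_2\}$, where $e_i$ joins $u_i\in K$ to $v_i\notin K$. By
minimality, $|\delta(C)|\ge4$ for all nonempty $C\subsetneq K$. Hence every
cut of $G[K]$ has at least three edges, and at least four unless it
separates $u_1$ from $u_2$. If $G[K]$ is balanced, switch it to be
all-positive. Call $K$ \textit{stiff} if $G[K]$ is balanced and has no
elastic edge.

\medskip\noindent
Claim 2. \textit{There is $\sigma\in\{\pm1\}$, equal to $-1$ if $G[K]$ is
balanced, with the following property. Let $s_1,s_2\in\{\pm1\}$ satisfy
$s_1s_2=\sigma$, and let $y_1,y_2\in[-\eps,\eps]$, where $y_1+y_2=0$ if $K$
is stiff. Then $G[K]$ has a valuation with boundary
$(y_1-s_1)\chi_{u_1}+(y_2-s_2)\chi_{u_2}$.}

\medskip\noindent
Proof of Claim 2. Turn $G[K]$ into a network $N$ with capacities $\eps$ and
$h=\eps(\chi_{u_1}+\chi_{u_2})$. If $G[K]$ is balanced, relax one elastic
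edge $e_0$ by $1$. For a stiff $K$, first add a positive elastic loop to
serve as $e_0$. Let $T$ consist of the vertices of $K$ whose valency in $G$
is odd.

We check the hypotheses of Proposition~\ref{prop:net}, where
$\mu=(2t+1)\eps$ and $2|h|=4\eps$. Every signing on $K$ has
$D(x)\ge\eps|\delta_G(X)|$, so (i) follows from \eqref{eq:cover}. For (ii),
the same inequality gives $D(x)\ge4\eps$ if $X\ne K$. If $X=K$, then
$d_N(x)\ge2\eps$, owing to an unbalanced circuit or to the two added loops,
and again $D(x)\ge4\eps$. It remains to consider a set
$Y=\{\pm\chi_v:v\in X\}$, for which $x_Y=0$. Its cut has capacity $4\eps$ if
$X=K$, and at least $2\eps(|\delta_G(X)|-1)\ge6\eps$ otherwise.

Fix an attainable residue $j$. For the supply
$p=y_1\chi_{u_1}+y_2\chi_{u_2}$ we obtain numbers $y_e$ and $y_e'$, equal
except possibly on $e_0$, and an integer vector
\[
\beta=\partial y+\rho\chi_w+p
\]
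that is odd exactly on $T$ and has sum $j$ modulo $4$. Here $w$ is an end of
$e_0$ and $|\rho|=|y_{e_0}-y'_{e_0}|\le2\eps$. If $G[K]$ is unbalanced, then
$\rho=0$. Since $s_1+s_2$ modulo $4$ is determined by $s_1s_2$, there is a
unique $\sigma$, independent of $p$, such that for $s_1s_2=\sigma$ the vector
\[
\beta'=\beta-s_1\chi_{u_1}-s_2\chi_{u_2}
\]
satisfies the congruences of Lemma~\ref{lem:lift} in $G[K]$.

Suppose that $G[K]$ is balanced. Then $\sum_v\beta_v=\rho+y_1+y_2$. For
$p=0$ this even number has absolute value at most $1$, so $j=0$ and
$\sigma=-1$. For arbitrary $p$ it has absolute value at most $2$ and is
divisible by $4$, so $\rho=-y_1-y_2$. In particular, if $K$ is stiff, then
$\rho=0$ and the auxiliary loop can be discarded.

Whether $G[K]$ is balanced or not, it follows that
\begin{equation}\label{eq:err}
|s_1-y_1|+|s_2-y_2|+|\rho|\le2+2\eps\le3 .
\end{equation}
Indeed, this is clear if $\rho=0$. In the balanced case with $s_1=1$ and
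$s_2=-1$, the left-hand side equals $2+2\max\{-y_1,y_2\}$, and the other
choice of signs is symmetric.

We apply Lemma~\ref{lem:lift} to $G[K]$, $y$, and $\beta'$. We have
\[
\beta'-\partial y=(y_1-s_1)\chi_{u_1}+(y_2-s_2)\chi_{u_2}+\rho\chi_w .
\]
A set $C$ with $\pi(C)>0$ contains exactly one $u_i$, and then
$\pi(C)\le1/2\le|s_i-y_i|$. If $x$ vanishes on $C$, the term at $u_i$ does
not contribute to $x\cdot(\beta'-\partial y)$. So \eqref{eq:err} implies the
hypothesis of the lemma. The orientation $s$ with $\partial s=\beta'$,
together with $y$ and $y'$, is the required valuation. Claim~2 is proved.

\medskip
Orient $e_i$ so that $a_{e_i}=\chi_{u_i}+\alpha_i$. Form $G'$ from $G-K$ by
adding an edge $e=v_1v_2$ with $\alpha_e=\alpha_1$ and
$\alpha_e'=\sigma\alpha_2$. Declare $e$ elastic unless $K$ is stiff and
neither $e_1$ nor $e_2$ is elastic. The graph $G'$ is connected. Each of its
cuts has the size of a cut of $G$, obtained by placing $K$ on the side of
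$v_1$.

If $z$ is a root of $G$, then it is a root of $G'$. Indeed, a signing $x$ of
$G'$ extends to $G$ with the same value of $d^*$: on $K$ use the constant
$0$ if $e$ is elastic, and the constant $-x\cdot\alpha_1$ otherwise.

By induction, $G'$ has a valuation of the desired kind. Give $e_1$ and $e_2$
the orientations $s_1=s_e$ and $s_2=\sigma s_e$, and give their halves at
$v_1$ and $v_2$ the numbers $y_e$ and $\sigma y'_e$. Use the same numbers
$y_1$ and $y_2$ at $u_1$ and $u_2$, with one exception: if $K$ is stiff and
$e$ is elastic, then some $e_i$ is elastic, and we change $y_i$ so that
$y_1+y_2=0$. Claim~2 extends this to a valuation of $G$ whose boundary
vanishes on $K$ and is unchanged elsewhere.
\end{proof}

\begin{proof}[Proof of Main Theorem {\rm(a)}]
Necessity follows from Proposition~\ref{prop:lower}. Let $\omega\ge t$, and
declare no edge elastic. A valuation with boundary $0$ is then a solution of
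\eqref{eq:sy} with $\eps=1/t$. If $G$ has a root,
Proposition~\ref{prop:val} provides one.

Otherwise Lemma~\ref{lem:part} gives signings $x_1,\dots,x_m$ with
$d(x_i)<2t$ whose supports partition $V$. The cuts $\delta(X_i)$ have fewer
than $2t$ edges, so they are even. Apply Proposition~\ref{prop:val} to any
vertex $z$, and suppose that it yields $\partial s-\partial y=2\chi_z$. By
\eqref{eq:par}, each $x_i\cdot\partial y$ is an even integer. Its absolute
value is at most $d(x_i)/t<2$, so it is $0$. Hence
$(x_1+\dots+x_m)\cdot\partial s=\pm2$, and by \eqref{eq:par} the signings
form an odd partition of width less than $t$. This contradiction shows that
$\partial s=\partial y$.

The last assertion of (a) follows by taking $t=\omega$ and using
Proposition~\ref{prop:lower}.
\end{proof}

\section{Highly connected graphs}

In a $2t$-edge-connected graph every odd cut has at least $2t+1$ edges, and
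an odd partition of width less than $t$ has only one part. Part (a) thus has
the following consequence.

\begin{corollary}
Let $t\ge2$ be an integer. A $2t$-edge-connected signed graph has a circular
$2t/(t-1)$-flow if and only if no equivalent signature has an odd number of
negative edges smaller than $t$.
\end{corollary}

Two more units of connectivity make the flow integral when $t$ is odd.

\begin{proof}[Proof of Main Theorem {\rm(d)}]
We find orientations $s$ and $u$ with $\partial u=k\,\partial s$. Then $u$
is a modulo $k$-orientation and $(ks-u)/2$ is the required flow.

Suppose first that no equivalent signature has exactly $k$ negative edges.
The corollary with $t=k+1$ gives $\partial s=\partial y$ with
$|y_e|\le1/(k+1)$. As $k$ is odd, $k\,\partial s$ satisfies the congruences
of Lemma~\ref{lem:lift}. It is the boundary of $ky$, and for this vector
$\pi$ vanishes, because every cut has at least $2k+2$ edges. The lemma
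provides $u$.

Now assume that $G$ has exactly $k$ negative edges, all with
$a_e=\chi_v+\chi_w$. The corollary with $t=k$ gives $\partial s=\partial y$
with $|y_e|\le1/k$. Adding all coordinates, we get
$\sum_{e\in E^-}y_e=\sum_{e\in E^-}s_e$, which is an odd number. Hence
$ky_e=\pm1$ on every negative edge. The vector with entries $(1+ky_e)/2$
lies in $[0,1]^E$, is integral on $E^-$, and has an integral boundary. By
the integrality theorem for ordinary flows, its values on the positive edges
can be rounded to $0$ or $1$ without changing the boundary. Doubling and
subtracting $1$ gives $u$.
\end{proof}

We close with the question of sharpness. Han, Li, Wu, and Zhang \cite{HLWZ}
constructed unsigned graphs with no modulo $(2p+1)$-orientation,
equivalently with no circular $(2+1/p)$-flow. Their graphs are
$4p$-edge-connected for each $p\ge3$, and $(4p+1)$-edge-connected for each
$p\ge5$. Give such a graph the all-positive signature and put $t=2p+1$. Its
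odd cuts have at least $2t-1$ edges.

We check that $\omega\ge t$. In an odd partition, the set where
$x_1+\dots+x_m$ equals $-1$ has an odd cut. Hence so does its intersection
$A$ with some $X_i$, and so does $X_i\setminus A$. Therefore
$d(x_i)=|\delta(A)|+|\delta(X_i\setminus A)|\ge2(2t-1)$.

It follows that the bound $2t+1$ in part (a) is best possible for all odd
$t\ge7$. For odd $k\ge11$, the least edge-connectivity for which part (d)
holds is $2k$, $2k+1$, or $2k+2$. We do not know which.

\end{document}
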